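# Cumulative effect of all orbital resonances on the template count of extreme-mass-ratio inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extreme-mass-ratio inspiral crosses infinitely many transient orbital resonances. Numerical studies have shown that a few of them together can alter the waveform significantly. We determine the cumulative effect of all of them as the mass ratio $\eta$ tends to zero. We use the full phase-dependent equations of motion, with an analytic force that has no sustained resonances and satisfies a nondegeneracy condition. We prove that the crossings compound multiplicatively: to leading order in the logarithm, the number of phase-coherent templates and the sensitivity to initial data both equal the product of the large single-resonance dephasings. For exponentially decaying resonance coefficients, both are $\exp[(\kappa+o(1))\ln^3(1/\eta)]$, with an explicit $\kappa$. Hence no fixed list of resonances fits all signals, and no fixed post-adiabatic order guarantees a coherent prediction. The lower bound follows from a converse to the effective resonance model: every sequence of kicks with noncritical phases is realized by a true inspiral.

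## I. Introduction

Extreme-mass-ratio inspirals (EMRIs) are among the main targets of LISA [1]. A binary with mass ratio $\eta$ completes of order $1/\eta$ strong-field orbits, and a template must follow its phase throughout. A standard estimate for a coherent search is $10^{40}$ templates [2]. Such estimates treat the phase as a smooth function of the source parameters. For adiabatic inspirals [3] its derivatives are of order $1/\eta$, so the template count is a fixed power of $1/\eta$.

Transient resonances change this picture. Flanagan and Hinderer [4] showed that the orbit receives a phase-dependent kick when its radial and polar frequencies become commensurate. The kick later dephases the signal by $O(\eta^{-1/2})$. Resonant fluxes and their observational effects were studied in Refs. [5,6], and the effective resonance model (ERM) of Speri and Gair [7] adds the kicks to an adiabatic inspiral by hand.

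Levati, Cárdenas-Avendaño, Destounis and Pani [8] applied the ERM to four resonances at one mass ratio, replacing the phase dependence of each kick by a chosen sign. They found a significant cumulative effect and recommended including at least the $3{:}2$ and $2{:}1$ resonances. Later work computed parameter biases [9] and a much larger set of coefficients [10].

Choosing the kicks in advance omits a feedback: each kick changes the phase at which the next resonance is entered. Flanagan and Hinderer [4] suggested that this could produce sensitive dependence on initial conditions. Lynch et al. [11] noted that errors compound from one crossing to the next, and Bonga et al. [12] raised the same issue for tidal resonances. In dynamical systems, the averaging error and the individual jump are classical [13,14], and the statistics of repeated scattering have been studied in Refs. [15,16]. To our knowledge, neither a growth rate nor a lower bound has been established for the compounded effect of a dense set of resonances.

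In this work we obtain both. Let $\Lambda_k$ be the dephasing scale of resonance $k$ acting alone, and let $L=\ln(1/\eta)$. Under the hypotheses of Sec. II, the number $\mathcal N$ of templates obeys

$$\ln\mathcal N=\sum_k\ln^+\Lambda_k+O(L^2\ln L),\qquad \ln^+x=\max(\ln x,0).\tag{1}$$

For exponentially decaying coefficients the sum is of order $L^3$. The main difficulty is the lower bound. The number of relevant resonances diverges, no gap separates strong from weak ones, and a crossing of intermediate strength can undo the amplification of earlier ones.

Section II specifies the model. Section III derives an ERM with a controlled error. Section IV proves Eq. (1) and its consequences, and Sec. V discusses their scope. The appendices contain the estimates for a single crossing.

We use geometrized units with the primary mass equal to one. Positive constants $C,c$ are independent of $\eta$, of the resonance and of the solution. We write $x\asymp y$ for $cy\le x\le Cy$, and $\tilde O(x)$ for a quantity bounded by $CL^Ax$ with a fixed $A$. Throughout, $\eta$ is sufficiently small.

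## II. The inspiral model

### A. The adiabatic approximation and its resonances

Let $J=(\mathcal E,\mathcal L_z,\mathcal Q)$. Equatorial symmetry makes the forcing $\pi$-periodic in the polar angle [10,11]. We therefore use the phases $q=(q_r,2q_\theta,q_\phi)\in\mathbb R^3$, with frequencies $\omega=(\omega_r,2\omega_\theta,\omega_\phi)$. In the slow time $\tau=\eta t$ the action-angle equations [3] read

$$q'=\eta^{-1}\omega(J)+g(q,J,\eta),\qquad J'=G(q,J)+\eta\,G^{(2)}(q,J,\eta).\tag{2}$$

The forcing is $2\pi$-periodic in $q_1,q_2$ and independent of $q_3$. The terms $g$ and $G^{(2)}$ include all higher orders. We expand $G=\sum_l G_l(J)e^{il\cdot q}$ over $l\in\mathbb Z^2\times\{0\}$.

Fix an adiabatic inspiral,

$$\bar J'=G_0(\bar J),\qquad \bar J(0)=J_0,\qquad \bar q(\tau)=\eta^{-1}\!\int_0^\tau\omega(\bar J)\,d\tau',$$

on an interval $[0,T]$ that ends before the separatrix. Put $\nu=2\omega_\theta/\omega_r$ and $\bar\nu(\tau)=\nu(\bar J(\tau))$.

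A *resonance* is a vector $k=(-n,m,0)$, with $n,m$ coprime and positive, such that $\bar\nu=n/m$ at some point $J_k$ of this inspiral. The $3{:}2$, $2{:}1$, $3{:}1$ and $4{:}3$ resonances have $(n,m)=(3,1),(4,1),(6,1),(8,3)$. We define the amplitude and the *gain* of $k$ by

$$a_k=\sum_{p\ne0}|p|^3\,|G_{pk}(J_k)|,\qquad \Lambda_k=\frac{a_k}{\sqrt{m\eta}}.\tag{3}$$

### B. Hypotheses

**H1 (regularity).** Near the adiabatic inspiral, $\omega$ and $G$ are real-analytic, $\omega_r,\omega_\theta>0$, and $g,G^{(2)}$ are bounded in $C^1$ uniformly in $\eta$. In particular, $|G_l|+|DG_l|\le Ce^{-\sigma_0|l|}$ for some $\sigma_0>0$.

**H2 (no sustained resonance).** The torus average of $\nabla\nu\cdot G$ is positive along $\bar J$. So is its average over every closed orbit at every resonance.

**H3 (nondegeneracy).** There is a constant $\Gamma$ such that every resonance satisfies

$$0<a_k\le\Gamma\,|\nabla\nu\cdot G_k(J_k)|.\tag{4}$$

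H2 is the usual condition against capture [14,17]. H3 says that every resonance is present and that its fundamental harmonic changes the frequency ratio appreciably. Section IV E gives explicit forces satisfying all three.

To avoid end effects, we assume that $\nu_i=\bar\nu(0)$ and $\nu_f=\bar\nu(T)$ are at distance at least $cm^{-3}$ from every fraction $n/m$. Almost every number has this property.

Appendix A shows that an $O(\eta)$ redefinition of $J$ makes $\nu$ increase at a rate at least $c$ along solutions. It leaves the phases and the gains unchanged, and we assume it has been made.

Let $\mathcal F$ be the set of solutions of Eq. (2) with $q(0)\in[0,2\pi]^3$ and $|J(0)-J_0|\le\sqrt\eta$. We study two quantities:

* The **template count** $\mathcal N$ is the least number of functions $[0,T]\to\mathbb R^3$ such that the phases of each member of $\mathcal F$ stay within a tolerance $\epsilon$ of one of them. The templates are otherwise arbitrary.
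* The **sensitivity** $\mathcal K$ is the least constant such that $\max_\tau|\delta q(\tau)|\le\mathcal K\|\delta(0)\|$ for all pairs in $\mathcal F$. Here $\delta$ denotes the difference of the two solutions, and $\|\delta\|=|\delta q|+|\delta J|/\eta$.

## III. An effective resonance model with controlled error

### A. A single crossing

Choose an integer $R\asymp L$ so large that $\sum_{|l|>R}|l|e^{-\sigma_0|l|}\le\eta$ and $\Lambda_k<1$ for $m>R$. Label the resonances with $m\le R$ by their adiabatic crossing times $\tau_1<\dots<\tau_N$. Then $N=O(L^2)$.

Set $\tau_0=0$, $\tau_{N+1}=T$ and $h_j=\tau_{j+1}-\tau_j$. The spacing of fractions gives $cR^{-3}\le h_j\le C/R$, and $h_j\ge cR^{-2}$ for $1\le j<N$.

*Cell $j$* is the interval $[s_{j-1},s_j]$, where $s_0=0$, $s_N=T$, and otherwise $s_j=(\tau_j+\tau_{j+1})/2$. On it define

$$\mu_j(\tau)=R^2+\frac{m_j^2a_j}{\sqrt\eta+|\tau-\tau_j|}.\tag{5}$$

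Since $\sum_km^2a_k<\infty$, we have $\sum_j\int_{\text{cell }j}\mu_j\,d\tau=O(L^2)$.

**Lemma 1.** Assume H1 and H2. A solution with $J-\bar J=O(\sqrt\eta)$ at one time satisfies this on all of $[0,T]$. For such a solution, any interval $I$ in cell $j$, and $f=G-G_0$ or $f=\partial_qG$,

$$\Big|\eta^{-1}\!\int_If\,d\tau\Big|\le C\max_I\mu_j .$$

The harmonics not parallel to $k_j$ contribute only $O(R^2)$.

From now on, all solutions are of this kind.

**Lemma 2.** Assume H1 and H2. There are $2\pi$-periodic vector functions $V_j$ with $\|V_j\|_{C^2}\le C\Lambda_j$, and real phases $\vartheta_j$ depending continuously on the solution, such that

$$\eta^{-1}\!\int_{s_{j-1}}^{s_j}(G-G_0)\,d\tau=V_j(\vartheta_j)+\tilde O(1),\qquad \vartheta_j=k_j\cdot q(\tau_j)+\tilde O(1).\tag{6}$$

Put $v_j=(\omega_r\nabla\nu)(J_{k_j})\cdot V_j$. If H3 holds, then $\max|v_j'|\ge\beta_0\Lambda_j$ for a constant $\beta_0>0$.

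The proofs are in Appendices A and B. The function $V_j$ is the classical nonlinear jump [14]. What we need from Lemma 2 is the uniformity of its error over all $N$ resonances.

### B. Accumulated dephasing

Consider the kicked linear system for $z=(\xi,y)$,

$$\xi'=D\omega(\bar J)\,y,\qquad y'=DG_0(\bar J)\,y+\sum_jV_j(\vartheta_j)\,\delta(\tau-\tau_j).\tag{7}$$

This is the system obtained formally in Ref. [4].

**Proposition 3.** Take a solution of Eq. (2), with its phases $\vartheta_j$. Let $z$ solve Eq. (7) and equal $(q-\bar q,(J-\bar J)/\eta)$ at some cell end. Then $q-\bar q=\xi+\tilde O(1)$ at all later times, and $(J-\bar J)/\eta=y+\tilde O(1)$ at all later cell ends.

*Proof.* Let $\tilde\xi=q-\bar q$ and $\tilde y=(J-\bar J)/\eta$. Since $\eta|\tilde y|^2=O(1)$, Taylor expansion gives

$$\tilde\xi'=D\omega\,\tilde y+O(1),\qquad \tilde y'=DG_0\,\tilde y+\eta^{-1}(G-G_0)+O(1).$$

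Let $Z(\tau)$ be the integral of $\eta^{-1}(G-G_0)$ from the starting time, minus the kicks $V_j(\vartheta_j)$ applied so far. Lemma 2 gives $Z=\tilde O(1)$ at the cell ends. Inside cell $j$, apply Lemma 1 from the end lying on the same side of $\tau_j$. This gives $|Z|\le\tilde O(1)+C\mu_j$, so $\int|Z|\,d\tau=\tilde O(1)$.

The pair $(\tilde\xi,\tilde y-Z)$ solves Eq. (7) with an additional source $O(1+|Z|)$. Gronwall's inequality completes the proof. ∎

Let $\mathcal U(\tau,\tau')$ be the propagator of $y'=DG_0(\bar J)y$. For $J(0)=J_0$, the total dephasing is therefore

$$q-q(0)-\bar q=\sum_{\tau_j<\tau}\Big[\int_{\tau_j}^\tau D\omega\;\mathcal U(\tau',\tau_j)\,d\tau'\Big]V_j(\vartheta_j)+\tilde O(1).\tag{8}$$

As an example, the ERM with equal coefficients $\mathcal C$ and duration $t_{\rm res}$ has the kick $V=\mathcal Ct_{\rm res}G_0$. Because $G_0(\bar J(\tau))$ solves the linearized equation, its term in Eq. (8) is

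$$\mathcal Ct_{\rm res}\,[\omega(\bar J(\tau))-\omega(\bar J(\tau_j))].$$

This scales as $\eta^{-1/2}$. The fit $\mathcal C(T_{\rm obs}/t_{\rm res})^2$ of Ref. [8], made at one mass ratio, would scale as $\eta^{-1}$ over a fixed stretch of inspiral. It should not be extrapolated in $\eta$.

## IV. Crossing all resonances

### A. The product law

**Theorem 4.** Assume H1–H3, fix $\epsilon>0$, and let $\mathcal S=\sum_k\ln^+\Lambda_k$. As $\eta\to0$,

$$\ln\mathcal N=\mathcal S+O(L^2\ln L),\qquad \ln\mathcal K=\mathcal S+O(L^2\ln L).\tag{9}$$

The upper bounds do not require H3. The lower bound on $\mathcal N$ also holds when $\epsilon$ is any fixed power of $L$.

Equation (8) alone does not give the lower bounds, because the dynamics fixes the phases $\vartheta_j$. We first show that they can in effect be prescribed.

### B. Realizing a prescribed sequence of kicks

Fix a vector $w_0$ with $(\omega_r\nabla\nu)(J_0)\cdot w_0=1$.

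**Theorem 5.** Assume H1–H3, and fix $\beta>0$ and initial phases $q_0$. Choose any phases $\vartheta_j^*$ with $|v_j'(\vartheta_j^*)|\ge\beta\Lambda_j$. Let $z^*=(\xi^*,y^*)$ solve Eq. (7) with these phases and $z^*(0)=(q_0,0)$. Then there is $\chi=\tilde O(1)$ such that the solution of Eq. (2) with

$$q(0)=q_0,\qquad J(0)=J_0+\eta\chi w_0$$

satisfies $q=\bar q+\xi^*+\tilde O(1)$ on $[0,T]$.

The proof is a shooting argument between an upper and a lower barrier. It is related to the anti-integrable construction of orbits of the standard map [18], but here the kicks need not be large. We obtain the barriers from a discrete obstacle problem, which treats all strengths at once.

*Proof.* **Step 1: preliminary facts.** For $|\chi|\le\eta^{-1/4}$, let $z$ be the solution of Eq. (7) that Proposition 3 associates with the true inspiral, starting at $\tau=0$. Put

$$\Delta z=z-z^*,\qquad \Delta V_j=V_j(\vartheta_j)-V_j(\vartheta_j^*),\qquad X=\Delta\xi_2-\bar\nu\,\Delta\xi_1 .$$

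Define $\Delta v_j$ likewise, and let $X_j=X(\tau_j)$. All these are continuous in $\chi$.

We have $D\omega_2-\nu D\omega_1=\omega_r\nabla\nu$. Hence $X(0)=0$ and $X'(0)=\chi$, the derivative $X'$ jumps by $\Delta v_j$ at $\tau_j$, and $|X''|\le C_1|\Delta z|$ between jumps. Introduce the second difference

$$(\mathcal DX)_j=\frac{X_{j+1}-X_j}{h_j}-\frac{X_j-X_{j-1}}{h_{j-1}}.$$

Then

$$|(\mathcal DX)_j-\Delta v_j|\le C_1(h_{j-1}+h_j)\sup_{\tau<\tau_{j+1}}|\Delta z|.\tag{10}$$

Linearity of Eq. (7) also gives

$$|\Delta z(\tau)|\le C_2\Big(|\chi|+\sum_{\tau_i\le\tau}|\Delta V_i|\Big).\tag{11}$$

We need two facts about the phases.

(a) By Eq. (6) and Proposition 3, $\vartheta_j-m_jX_j$ is independent of $\chi$ up to $\tilde O(1)$. So there is $E=\tilde O(1)$ such that, whenever $X_j$ sweeps an interval of length $2E$, the phase $\vartheta_j$ sweeps one of length $4\pi$.

(b) The $C^2$ bound of Lemma 2 gives $|v_j'|\ge\beta\Lambda_j/2$ within a fixed distance of $\vartheta_j^*$. Put $\lambda_j=c_1\Lambda_j$ with $c_1$ small. For each $u\in(0,\lambda_j]$ there is then an interval of phases around $\vartheta_j^*$, shorter than $2\pi$, at whose ends $\Delta v_j=\pm u$ and on which $|\Delta V_j|\le C_3u$. We take $C_3\ge1$ large enough that also $|\Delta V_j|\le C_3\lambda_j$ for all phases.

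**Step 2: the barrier.** Let $\gamma=8eC_1C_2C_3$ and $S(\tau)=S_0e^{\gamma\tau}$. Define

$$D_j=2C_1(h_{j-1}+h_j)S(\tau_{j+1}),\qquad 0\le j\le N,\quad h_{-1}=0.$$

Choose $S_0$, a power of $L$, so large that

$$h_0D_0\ge2E,\qquad h_jD_j\ge4E\,(1+h_j/h_{j-1})\quad(1\le j\le N).\tag{12}$$

Consider sequences $W_j\ge0$ with $W_0=W_{N+1}=0$ and

$$u_j:=D_j+(\mathcal DW)_j\le\lambda_j\qquad(1\le j\le N).$$

They exist, because the solution of $\mathcal DW=-D$ with zero end values is concave and hence nonnegative. Take one that minimizes $\sum_jW_j$.

For each $j$, **either $W_j=0$ or $u_j=\lambda_j$**. Otherwise we could lower $W_j$ slightly, which raises $u_j$ and lowers $u_{j\pm1}$. In both cases $u_j>0$, since $W_j=0$ implies $(\mathcal DW)_j\ge0$.

Put $u_0=D_0+W_1/h_0$. If $b\ge1$ and $W_b=0$, the second differences telescope:

$$\sum_{i=0}^{b-1}u_i=\sum_{i=0}^{b-1}D_i-\frac{W_{b-1}}{h_{b-1}}\le8C_1\!\int_0^{\tau_b}\!S\,d\tau\le\frac{8C_1}{\gamma}S(\tau_b).\tag{13}$$

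We used $\max_jh_j\to0$, so that $S$ changes by less than a factor of two over two adjacent steps.

Taking $b=N+1$ shows that every $u_j$ is $\tilde O(1)$. A fixed resonance has $\lambda_j\propto\eta^{-1/2}$, so $W_j=0$ there. Finitely many fixed resonances leave no gap in $[0,T]$ longer than $1/\gamma$. Thus every $\tau<T$ is followed within $1/\gamma$ by a time $\tau_b>\tau$ with $W_b=0$.

Equations (11) and (13), with our choice of $\gamma$, now give

$$|\chi|\le u_0\ \text{ and }\ |\Delta V_i|\le C_3u_i\ (1\le i\le j)\quad\Longrightarrow\quad|\Delta z(\tau)|\le S(\tau)\ \text{ for }\tau<\tau_{j+1}.\tag{14}$$

**Step 3: shooting.** We construct nested closed intervals $I_1\supset\dots\supset I_{N+1}$ in $[-u_0,u_0]$ such that, on $I_j$:

* $|X_i|\le W_i+E$ for $i\le j$, and $X_j$ takes both values $\pm(W_j+E)$;
* $|\Delta V_i|\le C_3u_i$ for $i<j$.

At $\chi=\pm u_0$, Eqs. (12) and (14) give $\pm X_1\ge h_0u_0-h_0D_0/2\ge W_1+E$. The intermediate value theorem provides $I_1$.

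Given $I_j$, we first find $\chi_\pm\in I_j$ such that

$$\Delta v_j(\chi_\pm)=\pm u_j,\qquad \pm X_j(\chi_\pm)\ge W_j-E,$$

and $|\Delta V_j|\le C_3u_j$ between them. There are two cases.

* Suppose $W_j=0$. By (a), $\vartheta_j$ sweeps a $2\pi$-translate of the interval in (b) for $u=u_j$. Choose a subinterval of $I_j$ mapped onto it, ends to ends. The condition on $X_j$ holds throughout $I_j$.
* Suppose $W_j>0$. Then $u_j=\lambda_j$, so the bound on $\Delta V_j$ holds everywhere. Choose a subinterval on which $\pm X_j$ sweeps exactly $[W_j-E,W_j+E]$. By (a) and (b), it contains a point with $\Delta v_j=\pm u_j$.

Equation (14) applies between $\chi_-$ and $\chi_+$, so the right side of Eq. (10) is at most $D_j/2$ there. At $\chi_\pm$ put $Y=\pm X-W$. Then

$$(\mathcal DY)_j\ge u_j-\tfrac12D_j-(u_j-D_j)=\tfrac12D_j,\qquad Y_j\ge-E,\qquad Y_{j-1}\le E.$$

With Eq. (12), these give

$$Y_{j+1}\ge-E-2E\,h_j/h_{j-1}+\tfrac12h_jD_j\ge E.$$

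So $X_{j+1}$ sweeps $[-W_{j+1}-E,\,W_{j+1}+E]$ between $\chi_-$ and $\chi_+$. A subinterval mapped onto this range is $I_{j+1}$.

For $\chi\in I_{N+1}$, Eq. (14) gives $|\Delta z|\le S(T)=\tilde O(1)$. Proposition 3 completes the proof. ∎

### C. Lower bounds in Theorem 4

By Lemma 2, each $j$ has an interval of phases of length at least $c$ on which $|v_j'|\ge\beta_0\Lambda_j/2$. Given $B\ge1$, choose $\max(1,\lfloor c\Lambda_j/B\rfloor)$ phases in it whose values of $v_j$ are at least $B$ apart. Theorem 5, with $q_0=0$, gives a member of $\mathcal F$ for every sequence of these choices.

Suppose two sequences first differ at $j$. Their solutions $z^*$ agree before $\tau_j$. Their kicks at $\tau_j$ differ by $\delta V$, with $|\delta V|\le C|\delta v|$ and $|\delta v|\ge B$. At time $\tau_{j+1}$, their values of $\xi^*_2-\bar\nu\xi^*_1$ therefore differ by

$$h_j|\delta v|\,[1+O(h_j)]\ge h_jB/2.$$

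Take $B$ to be a sufficiently high power of $L$. The phases of the two true inspirals then differ by more than $2\epsilon$ at $\tau_{j+1}$, so no template matches both. The number $\mathcal N_*$ of sequences satisfies

$$\ln\mathcal N\ge\ln\mathcal N_*\ge\mathcal S-CN\ln L=\mathcal S-O(L^2\ln L).$$

All these inspirals have $\chi=\tilde O(1)$. If $\mathcal N_*\ge2$, two of them start at distance $\|\delta(0)\|=\tilde O(1/\mathcal N_*)$, which gives the lower bound on $\mathcal K$. If $\mathcal N_*=1$, that bound follows from $\mathcal K\ge1$.

### D. Upper bounds in Theorem 4

**Lemma 6.** Assume H1 and H2. There are $K_j\ge0$ with $\sum_jK_j=O(L^2)$ such that the difference of any two solutions obeys:

1. $|\delta q(\tau)|\le e^{K_j}\max(\|\delta(s_{j-1})\|,\|\delta(s_j)\|)$ on cell $j$;
2. $\|\delta(\tau)\|\le\tilde O(1+\Lambda_j)\,e^{K_j}\|\delta(s_{j-1})\|$ on cell $j$.

The proof is in Appendix C. Multiplying the second estimate over the cells gives the upper bound on $\mathcal K$.

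For $\mathcal N$, partition the space of $(q,J/\eta)\in\mathbb R^6$ at each time $s_j$ into cubes of diameter

$$\epsilon_j=\min(\epsilon,1)\,e^{-K_j-K_{j+1}},\qquad K_0=K_{N+1}=0,$$

measured in the norm $\|\cdot\|$. By the first estimate, solutions that visit the same sequence of cubes have phases within $\epsilon$ of each other. One template per sequence is therefore enough.

There are at most $\eta^{-C}\epsilon_0^{-6}$ initial cubes. Given the cube at $s_{j-1}$, Proposition 3 places the state at $s_j$ within $\tilde O(1)$ of a closed curve parametrized by $\vartheta_j$. This curve has length $O(\Lambda_j)$, so at most $\tilde O(1+\Lambda_j)\epsilon_j^{-6}$ cubes can follow. Hence

$$\ln\mathcal N\le\sum_j\ln(1+\Lambda_j)+12\sum_jK_j+O(N\ln L)=\mathcal S+O(L^2\ln L).$$

This completes the proof of Theorem 4. ∎

### E. Exponentially decaying coefficients

H1 alone gives $\mathcal S=O(L^3)$. When the decay rate of the coefficients is known, so is the constant.

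**Corollary 7.** Assume H1–H3. Suppose $\ln a_k=-m\,\sigma(n/m)+o(m)$ as $m\to\infty$, with $\sigma$ continuous and positive on $[\nu_i,\nu_f]$. Then

$$\ln\mathcal N\sim\ln\mathcal K\sim\kappa\ln^3\frac1\eta,\qquad \kappa=\frac1{8\pi^2}\int_{\nu_i}^{\nu_f}\frac{d\nu}{\sigma(\nu)^2}.\tag{15}$$

The number of resonances with $\Lambda_k>1$ is $(6\kappa+o(1))L^2$.

*Proof.* Uniformly for $m\le R$, we have $\ln\Lambda_k=L/2-m\sigma+o(L)$. Coprime pairs are equidistributed in the plane with density $6/\pi^2$, and $dn\,dm=m\,dm\,d\nu$. Therefore

$$\mathcal S\sim\frac6{\pi^2}\int d\nu\int_0^{L/2\sigma}\Big(\frac L2-m\sigma\Big)m\,dm=\frac{6}{\pi^2}\int\frac{L^3\,d\nu}{48\sigma^2}=\kappa L^3 .$$

Omitting the factor in parentheses gives the number of resonances. ∎

For an example, give the individual flux coefficients of Ref. [8] a phase dependence:

$$G^i=G_0^i(J)\Big[1+\mathcal C_i\sum_{l\ne0}e^{-\sigma_r|l_1|-\sigma_\theta|l_2|}\,e^{il\cdot q}\Big].$$

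Here $G_0$ is any analytic adiabatic flux with $\nabla\nu\cdot G_0>0$, and $\sigma_r,\sigma_\theta>0$. The weights imitate the power-law suppression by eccentricity and inclination noted in Ref. [11].

H2 holds for small $\mathcal C_i$. H3 holds if $\sum_i\mathcal C_iG_0^i\,\partial_i\nu$ does not vanish along $\bar J$, because both sides of Eq. (4) are then $\asymp e^{-\sigma_rn-\sigma_\theta m}$. In this case

$$\sigma(\nu)=\sigma_r\nu+\sigma_\theta,\qquad \kappa=\frac{\nu_f-\nu_i}{8\pi^2\sigma(\nu_i)\sigma(\nu_f)}.$$

The constant $\kappa$ does not depend on how small the $\mathcal C_i$ are.

Corollary 7 has two further consequences.

**No fixed list of resonances suffices.** Consider a model with parameters in $[0,1]^d$ whose phases are Lipschitz in those parameters, in the maximum norm, with constant $\eta^{-A_0}$. Suppose it fits every member of $\mathcal F$ to within $\epsilon$, either fixed or a power of $L$. A grid of parameters then gives at most $(1+\eta^{-A_0}/\epsilon)^d$ templates at tolerance $2\epsilon$. It follows that

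$$d\ge(\kappa/A_0-o(1))L^2 .$$

This excludes an ERM with a fixed number of resonances, even if its coefficients and initial data are refitted to each signal. Conversely, Eq. (7) with one free phase for each of the $(6\kappa+o(1))L^2$ resonances with $\Lambda_k>1$ fits every signal to $\tilde O(1)$. The omitted kicks contribute only $O(N)$. At polylogarithmic tolerance, the number of parameters required is thus of order $L^2$.

**No fixed post-adiabatic order guarantees a coherent prediction.** Section IV C gives two inspirals with the same $q(0)$ whose phases separate by more than $2\epsilon$, although their initial actions differ by at most $\exp[-(\kappa-o(1))L^3]$. Translate the argument $J$ on the right side of Eq. (2) by this difference. We obtain two systems that agree to every power of $\eta$ and dephase from identical initial data.

An error bound $O(\eta^n)$ on the equations therefore cannot guarantee coherence unless $n\ge(\kappa-o(1))L^2$. This concerns prediction from given data. It does not exclude fitting a signal with adjusted data.

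## V. Discussion and outlook

Reference [8] showed that a few resonances together produce a significant dephasing. Theorem 4 gives the law for all of them once their phase dependence is retained. The kicks add in Eq. (8), but their gains multiply in the template count and in the sensitivity. This turns the suggestion of Ref. [4] into matching upper and lower bounds. Theorem 5 also supports the practice of choosing kicks freely: each noncritical choice in Eq. (7) describes a true inspiral to polylogarithmic accuracy.

The results have three limitations.

* **They are theorems about Eq. (2) under stated hypotheses.** The small resonant flux corrections found in Ref. [5] make H2 plausible. We have not verified H3 or the decay law for the Kerr self-force, and individual coefficients can be suppressed by cancellations [10]. If H3 holds only on a subinterval, the lower bounds apply to that stretch of the inspiral.
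* **They are asymptotic.** At $\eta=10^{-5}$ we have $L\approx11.5$, and the remainder in Eq. (9) need not be small. We make no numerical claim about LISA template banks. A few resonances may be adequate at such mass ratios.
* **They concern phase coherence for every signal in $\mathcal F$.** We have not treated banks that may miss a fraction of the signals, or banks defined by a mismatch threshold.

The dissipative contribution to $\sigma(\nu)$ can be estimated by extending Teukolsky calculations such as those of Ref. [10] to higher orders, which would also help to test H3. Other natural extensions are to typical initial data, to the approach to the separatrix, and to tidal resonances, where three frequencies enter.

## Appendix A: Averaging estimates

### 1. Making the frequency ratio monotone

For $T_0>0$ define

$$G^{\rm av}=\frac1{T_0}\int_0^{T_0}G(q+t\omega,J)\,dt,\qquad Y=\int_0^{T_0}\Big(1-\frac t{T_0}\Big)G(q+t\omega,J)\,dt .$$

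Then $\omega\cdot\partial_qY=G^{\rm av}-G$. The variable $J+\eta Y$ therefore obeys Eq. (2) with $G^{\rm av}$ in place of $G$, and H1 still holds. The coefficients $G_0$ and $G_{pk}(J_k)$ are unchanged.

For large $T_0$, we have $\nabla\nu\cdot G^{\rm av}>0$ for all $q$ and all points of $\bar J$. Suppose not. Then there are orbit segments of diverging length on which $\nabla\nu\cdot G$ has nonpositive mean. Their uniform measures have a subsequential limit that is invariant under the linear torus flow at some point of $\bar J$. Such a measure is either the uniform measure on the torus or a mixture of closed orbits. Both possibilities contradict H2.

By compactness, $\nu'\ge c$ for solutions near $\bar J$.

The transformation moves $J(0)$ by $O(\eta)$ and is bi-Lipschitz for $\|\cdot\|$. Theorem 4 is unaffected: its upper bounds hold for any initial radius $C\sqrt\eta$, and its lower bounds use only a segment of length $\tilde O(\eta)$.

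### 2. Proof of Lemma 1

Let $u=l\cdot\omega(J)$. On an interval where $u\ne0$, integration by parts gives

$$\frac1\eta\int G_le^{il\cdot q}d\tau=\Big[\frac{G_le^{il\cdot q}}{iu}\Big]-\int e^{il\cdot q}\Big\{\Big(\frac{G_l}{iu}\Big)'+\frac{(l\cdot g)\,G_l}{u}\Big\}d\tau.\tag{A1}$$

If $l_2=0$, then $|u|\ge c$ and the right side is $O(|l|e^{-\sigma_0|l|})$. Otherwise $|u|\ge c|\nu-\nu_l|$ with $\nu_l=-l_1/l_2$. Also $|u'|\le C|l|$ and $d\tau\le d\nu/c$. Where $|\nu-\nu_l|\ge d$, with $d\le1$, Eq. (A1) is thus bounded by

$$C|l|e^{-\sigma_0|l|}/d.\tag{A2}$$

Take $d=\sqrt\eta$, bound the remaining interval trivially, and sum over $l$. This gives $\int(G-G_0)\,d\tau=O(\sqrt\eta)$ on every interval. Gronwall's inequality yields $J-\bar J=O(\sqrt\eta)$, which also keeps the solution in the region where $\nu'\ge c$.

Now consider cell $j$. The harmonics with $|l|>R$ contribute $O(1)$ by the choice of $R$. Suppose $|l|\le R$ and $l$ is not parallel to $k_j$. In Eq. (A2) we can take $d=cR^{-2}$ if $\nu_l\in[\nu_i,\nu_f]$, and $d=c|l|^{-3}$ otherwise. These harmonics contribute $O(R^2)$, even with the extra factor $|l|$ from $\partial_q$.

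For $l=pk_j$, put $\rho=\sqrt\eta+|\tau-\tau_j|$. Then

$$|G_l(J)|\le|G_l(J_{k_j})|+Ce^{-\sigma_0|l|}\rho,$$

and $|u|\ge c\rho$ outside a layer of width $C\sqrt\eta$ around $\tau_j$. Use Eq. (A1) outside the layer and the trivial bound inside it. The contribution of $l$ is at most

$$C|l|\Big(\frac{|G_l(J_{k_j})|}{\min_I\rho}+Le^{-\sigma_0|l|}\Big).$$

Multiplying by $|l|$, summing over $p$ and using $|k_j|\asymp m_j$ proves the lemma. ∎

## Appendix B: Proof of Lemma 2

Write $k=k_j$ and $\psi=k\cdot q$, and define

$$H(\psi,J)=\sum_{p\ne0}G_{pk}(J)e^{ip\psi},\qquad H_*(\psi)=H(\psi,J_k),\qquad \alpha(\psi)=m\,\omega_r\nabla\nu\cdot(G_0+H_*),$$

with slow quantities in $\alpha$ evaluated at $J_k$. Appendix A gives $\alpha\asymp m$, and $|d\alpha/d\psi|\le Cma_k\le C$. By Lemma 1, we may replace $G-G_0$ by $H$ in Eq. (6).

The true solution reaches $\nu=n/m$ at a unique time. This time depends continuously on the solution and is within $C\sqrt\eta$ of $\tau_j$. Take it as the origin of $\tau$, and put $\psi_0=\psi(0)$ and $\rho=\sqrt\eta+|\tau|$.

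By Lemma 1, $\hat J=J(0)+\int_0^\tau(G_0+H)\,d\tau'$ differs from $J$ by $\tilde O(\eta)$ on the cell. With $u=k\cdot\omega(\hat J)$, we obtain

$$\psi'=u/\eta+\tilde O(1),\qquad u'=\alpha(\psi)+O(m\rho),\qquad u(0)=0.\tag{B1}$$

The cell is short, so $u'\asymp m$ and $u/\tau\asymp m$.

Let $\Psi(x)$ solve $\ddot\Psi=\alpha(\Psi)$ with $\Psi(0)=\psi_0$ and $\dot\Psi(0)=0$. We claim that

$$\eta^{-1}\!\int_{\rm cell}H\,d\tau=\eta^{-1/2}\!\int_{-\infty}^\infty H_*(\Psi(x))\,dx+\tilde O(1).\tag{B2}$$

**Inner region.** For $|\tau|\le\sqrt\eta$, Gronwall's inequality in $x=\tau/\sqrt\eta$ gives $\psi=\Psi+\tilde O(\sqrt\eta)$. The two sides of Eq. (B2), restricted to $|x|\le1$, agree up to $\tilde O(1)$.

**Outer region.** For $\tau\ge\sqrt\eta$, Eq. (B1) gives $\psi-\psi_0\asymp m\tau^2/\eta$. Define $U\ge0$ by

$$U(\psi)^2=2\eta\int_{\psi_0}^\psi\alpha\,d\psi'.$$

Then $U\asymp m\tau$ and $dU/d\tau=O(m)$. From $\tau=0$ onward, Eq. (B1) gives $(u^2-U^2)'=\tilde O(\rho^2)$. Hence $u^2-U^2=\tilde O(\tau^3)$ in the outer region. It follows that

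$$Q=\frac1u-\frac1U=\frac{U^2-u^2}{uU(u+U)}$$

satisfies $Q=\tilde O(1)$ and $Q'=\tilde O(1/\tau)$.

Let $P(\psi,J)$ be the zero-mean primitive of $H$ in $\psi$, and let $P_*=P(\psi,J_k)$. We have $d\tau/\eta=d\psi/u+\tilde O(1/\tau)\,d\tau$ and $J-J_k=O(\tau)$. Therefore

$$\frac{H\,d\tau}{\eta}=\frac{H_*\,d\psi}{U}+d\Big[P_*Q+\frac{P-P_*}{u}\Big]+\tilde O(1/\tau)\,d\tau .$$

The bracket is $\tilde O(1)$, and the last term integrates to $\tilde O(1)$.

In the first term, moving the lower limit to $\Psi(1)$ costs $\tilde O(\sqrt\eta)/U=\tilde O(1)$. Extending the upper limit to infinity costs $O(1/U)=\tilde O(1)$, evaluated at the cell end, because $1/U$ is monotone and $H_*$ has zero mean. Finally, $U(\Psi)=\sqrt\eta\,\dot\Psi$, so this term becomes the part $x\ge1$ of Eq. (B2). The region $\tau\le-\sqrt\eta$ is treated in the same way.

**Closed form.** Let $\bar\alpha$ be the mean of $\alpha$, and introduce the angle

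$$\Theta(\psi)=\bar\alpha^{-1}\!\int_0^\psi\alpha\,d\psi'.$$

Put $\vartheta_j=\Theta(\psi_0)$, and regard $f=H_*/\alpha$ as a function of $\Theta$. It is $2\pi$-periodic with zero mean. Denote its Fourier coefficients by $f_p$.

With $\Omega=\dot\Psi$, we have $dx=d\Omega/\alpha$ and $\Theta(\Psi)=\vartheta_j+\Omega^2/2\bar\alpha$. The integral in Eq. (B2) is thus a sum of Fresnel integrals:

$$V_j(\vartheta)=\sum_{p\ne0}\sqrt{\frac{2\pi\bar\alpha}{\eta|p|}}\;f_p\,e^{ip\vartheta+i\pi\,{\rm sgn}(p)/4}.\tag{B3}$$

To first order in the resonant force, this is the formula of Ref. [4].

The function $d\Theta/d\psi=\alpha/\bar\alpha$ is bounded below and bounded in $C^3$, uniformly in $k$. So $\|f\|_{C^3}\le Ca_k/m$. The Cauchy–Schwarz inequality in Eq. (B3) then gives $\|V_j\|_{C^2}\le C\Lambda_j$.

Parseval's identity gives

$$\|v_j'\|_{L^2}^2\ge\frac{cm}\eta\|\nabla\nu\cdot f\|_{L^2}^2\ge\frac c{m\eta}\|\nabla\nu\cdot H_*\|_{L^2}^2\ge\frac{c\,|\nabla\nu\cdot G_k(J_k)|^2}{m\eta}.$$

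Under H3 this is at least $c\Lambda_j^2$.

Lastly, $|\Theta(\psi)-\psi|\le2\pi$, and $\psi$ changes by $O(m)$ between the true and the adiabatic crossing times. This proves the second relation in Eq. (6). ∎

## Appendix C: Proof of Lemma 6

Join the two states at a cell end by a straight segment. Lemma 1 applies to every solution through that segment, so it suffices to estimate infinitesimal variations. With $\zeta=\delta q$ and $w=\delta J/\eta$, these obey

$$\zeta'=O(|\zeta|+|w|),\qquad w'=\eta^{-1}\partial_qG\,\zeta+O(|\zeta|+|w|).$$

Define

$$Z(\tau)=\eta^{-1}\!\int_{s_{j-1}}^\tau\partial_qG\,d\tau'\quad(\tau<\tau_j),\qquad Z(\tau)=-\eta^{-1}\!\int_\tau^{s_j}\partial_qG\,d\tau'\quad(\tau>\tau_j).$$

Lemma 1 gives $|Z|\le C\mu$, where $\mu=\mu_j\ge1$.

Put $\hat w=w-Z\zeta$ and $F=|\hat w|+\mu|\zeta|$. Then $F\asymp|w|+\mu|\zeta|$. The large term cancels in $\hat w'$, leaving

$$|\zeta'|\le CF,\qquad |\hat w'|\le C\mu F.$$

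Before $\tau_j$ the weight $\mu$ increases, so $(F/\mu)'\le C\mu\,(F/\mu)$. Initially $F/\mu\le\|\delta(s_{j-1})\|$. Set

$$K_j=C+C\int_{\text{cell }j}\mu_j\,d\tau,$$

with $C$ large. Then $\sum_jK_j=O(L^2)$, and

$$|\zeta|\le F/\mu\le e^{K_j}\|\delta(s_{j-1})\|\qquad\text{on }[s_{j-1},\tau_j].$$

The same argument, run backward from $s_j$, covers $[\tau_j,s_j]$. This proves the first estimate.

At $\tau_j$, switching the definition of $Z$ changes $F$ by at most a constant factor. After $\tau_j$ the weight decreases, so $F'\le C\mu F$. Throughout the cell, therefore,

$$|\zeta|+|w|\le C\mu_j(\tau_j)\,e^{K_j}\|\delta(s_{j-1})\|.$$

Since $\mu_j(\tau_j)=R^2+m_j^{5/2}\Lambda_j=\tilde O(1+\Lambda_j)$, the second estimate follows. ∎
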